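\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\HH{\mathbb{H}}\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}\def\TT{\mathbb{T}}\def\EE{\mathbb{E}}
\def\Bcal{\mathcal{B}}\def\Dcal{\mathcal{D}}\def\Jcal{\mathcal{J}}
\def\Ncal{\mathcal{N}}\def\Ocal{\mathcal{O}}\def\Pcal{\mathcal{P}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}\def\fe{\mathfrak{e}}
\def\fm{\mathfrak{m}}\def\fp{\mathfrak{p}}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hyperbolic angles from Heegner points of growing discriminant}
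\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattice points on hyperbolic circles of arithmetic radius at most $x$ around a Heegner point
whose discriminant $-q$ may grow like any power of $\log x$.
If $q\leq(\log x)^{\log 2-\eps}$, we prove that on almost all circles the angles equidistribute,
and that they do so in every arc slightly longer than their mean spacing.
For prime $q\geq(\log x)^{\log 2+\eps}$ equidistribution fails.
We bound the discrepancy at every scale and, for prime discriminants, prove matching lower bounds,
which need GRH only in one window of the parameters.
In particular, the exponent $\log(\pi/2)/\log 2$ obtained by Cherubini and Fazzari
for class number one is, unconditionally, best possible.
\end{abstract}
\maketitle

\section{Introduction}

Seen from the centre of a large hyperbolic ball, the lattice points in the ball are evenly spread
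in all directions \cite{Ni,RT}. On a single circle the question is arithmetic, since the position of the points
is governed by the factorisation of two integers attached to the radius.
This paper asks how evenly the points are spread on a typical circle, down to which scale,
and how large the discriminant of the centre may be.

Let $\HH$ be the upper half-plane with hyperbolic distance $\rho$, and let $\Gamma=\PSL(2,\ZZ)$.
A \emph{Heegner point} $z\in\HH$ is a root of an integral binary quadratic form
of fundamental discriminant $-q<0$. We call $-q$ a \emph{prime discriminant} if $q$ is $4$, $8$ or a prime.
This includes the nine discriminants of class number one.
Following \cite{CF}, we attach to $\gamma\in\Gamma$ the arithmetic radius $\frac q2\cosh\rho(z,\gamma z)$
and the angle $\theta(\gamma)$ at which the geodesic to $\gamma z$ leaves $z$.
Let $\Gamma_{z,n}$ be the set of $\gamma$ of radius $n$, and let $\Ncal_z(x)$ be the set of
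$n\in(q/2,x]$ for which $\Gamma_{z,n}$ is not empty. For $0<\ell\leq1$ put
\[
\Delta_n(\ell):=\sup_{|I|\leq2\pi\ell}\Bigl|\,\#\{\gamma\in\Gamma_{z,n}:\theta(\gamma)\in I\}-\frac{|I|}{2\pi}|\Gamma_{z,n}|\,\Bigr|,
\]
where $I$ runs over arcs of $S^1$. The usual discrepancy is $\Delta_n(1)/|\Gamma_{z,n}|$.

The size of $\Delta_n(\ell)$ is described by the functions
\begin{equation}\label{def:delta}
M(s):=\int_0^1|2\cos\pi u|^s\,du,\qquad
\delta(t):=\max\Bigl(0,\ \min_{1\leq s\leq2}\frac{t+\log M(s)}{s}-t\Bigr).
\end{equation}
The function $\delta$ is non-increasing, with Lipschitz constant $1/2$, and
\[
\delta(t)=\begin{cases}
\log(4/\pi)&\text{if }t\leq\log\pi-1=0.144\ldots,\\
\frac12(\log2-t)&\text{if }0.306\ldots=1-\log2\leq t\leq\log2,\\
0&\text{if }t\geq\log2.
\end{cases}
\]
For the number of circles we also need
\[
\vartheta(\alpha):=\begin{cases}
1&\text{if }\alpha\leq\log2,\\
2-\kappa+\kappa\log\kappa&\text{if }\alpha=\kappa\log2,\ 1\leq\kappa\leq2,\\
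\alpha&\text{if }\alpha\geq\log4.
\end{cases}
\]
Throughout the paper
\[
L:=\log x,\qquad q=L^{\alpha},
\]
and $L^{t\pm\eps}$ denotes a number between $L^{t-\eps}$ and $L^{t+\eps}$.

\begin{theorem}\label{thm1}
Fix $A,\eps>0$. There is $c>0$ such that the following holds for all large $x$ and all Heegner points $z$
with $q\leq L^A$. We have $|\Ncal_z(x)|=xL^{-\vartheta(\alpha)\pm\eps}$.
Apart from at most $L^{-c}|\Ncal_z(x)|$ exceptions, the radii $n\in\Ncal_z(x)$ satisfy
$|\Gamma_{z,n}|=L^{\max(0,\log2-\alpha)\pm\eps}$ and
\[
\Delta_n(L^{-\beta})\leq L^{\delta(\alpha+\beta)+\eps}\qquad\text{for all }\beta\geq0.
\]
\end{theorem}

So the angles equidistribute on almost all circles as long as $\alpha\leq\log2-\eps$.
The next two theorems concern the optimality of the exponent $\delta$ and of this range.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, let $-q$ be a prime discriminant.
If $\alpha\leq1/7$ or $\alpha\geq1-\log2$ then, apart from at most $L^{-c}|\Ncal_z(x)|$ radii,
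\[
\Delta_n(L^{-\beta})\geq L^{\delta(\alpha+\beta)-\eps}\qquad\text{for all }\beta\geq0.
\]
For the remaining $\alpha$ this holds for all $\beta\geq1/550$ and, under the Generalised Riemann Hypothesis, for all $\beta\geq0$.
\end{theorem}

\begin{theorem}\label{thm3}
Fix $A,\eps>0$. There is $\sigma>0$ such that, for prime $q$ with $L^{\log2+\eps}\leq q\leq L^A$,
\[
\sum_{n\in\Ncal_z(x)}|\Gamma_{z,n}|^\sigma\ll_{A,\eps}|\Ncal_z(x)|.
\]
Hence all but a proportion $O(T^{-\sigma})$ of the circles carry at most $T$ points and have discrepancy at least $1/T$.
\end{theorem}

For the nine Heegner points of class number one, Cherubini and Fazzari \cite[Theorem 1.1]{CF} showed that almost all
circles have discrepancy at most $|\Gamma_{z,n}|^{-C+o(1)}$, where $C=\log(\pi/2)/\log2=0.651\ldots$
The case $z=i$ is due to Chatzakos, Kurlberg, Lester and Wigman \cite{CKLW}.
Their bound is the case $\alpha=o(1)$, $\beta=0$ of Theorem \ref{thm1}, and it gives an asymptotic count only in arcs
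longer than $|\Gamma_{z,n}|^{-C}$. For the same nine points, Theorems \ref{thm1} and \ref{thm2} give the following.

\begin{corollary}
Let $z$ have class number one. For all but $o(|\Ncal_z(x)|)$ radii, with $N=|\Gamma_{z,n}|$,
the discrepancy is equal to $N^{-C+o(1)}$, and every arc $I$ satisfies
\[
\#\{\gamma\in\Gamma_{z,n}:\theta(\gamma)\in I\}=\frac{|I|}{2\pi}N+O\bigl((1+N|I|)^{1/2}N^{o(1)}\bigr).
\]
In particular, the angles equidistribute in all arcs of length at least $N^{-1+\eps}$.
\end{corollary}

Some questions are left open. We have no matching lower bound for composite discriminants.
In the window $1/7<\alpha<1-\log2$, $\beta<1/550$, our proof needs a non-trivial bound for torsion in the class group,
and without GRH the upper and lower exponents may differ by up to $1/1100$.
We do not decide whether equidistribution holds for $q=L^{\log2+o(1)}$.
Our count of radii is uniform in $q$, but for class number one it is less precise than the order of magnitude
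$x/\log x$ found in \cite{CF}. The constants are ineffective, because we use Siegel's theorem.

The constant $\pi/2$ goes back to the Euclidean upper bounds of K\'atai--K\"ornyei \cite{KK} and Erd\H{o}s--Hall \cite{EH99}.
The latter also bound the largest gap between angles, and Dias \cite{Di} treats other fixed quadratic fields.
The three ranges in the definition of $\vartheta$ are those found by Blomer \cite{Bl} and Blomer--Granville \cite{BG}
for the integers represented by one form of large discriminant. See also Green--Soundararajan \cite{GS}
for the threshold $\log 2$ in that problem. Heegner points of growing discriminant are used as centres of balls in \cite{PR,CCLR}.

We describe the angles by subset sums in a compact group that combines the class group with the circle.
Random subset sums in finite groups were studied by Erd\H{o}s--R\'enyi \cite{ER} through second moments,
and by Erd\H{o}s--Hall \cite{EH76} through high moments. Our main tool, Lemma \ref{lem:sup}, is in the spirit of the latter work.
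It says that the sum of a function over random subset sums is nowhere much larger than the $L^1$ norms met along the way.
The lower bound uses a truncated second moment of the kind familiar from Derrida's random energy model \cite{De}.

Section \ref{S2} contains the geometry. Section \ref{S3} compares the prime factors of a radius with independent
random variables, and Section \ref{S4} studies the resulting model. Theorems \ref{thm1} and \ref{thm2} are proved
in Section \ref{S5}, and Theorem \ref{thm3} in Section \ref{S6}.

\subsection*{Notation}
We always assume $q\leq L^A$. Estimates are uniform in $z$, and constants may depend on $A$ and on other fixed parameters.
We write $U\lesssim V$ for $U\leq L^{o(1)}V$. The letter $c$ denotes a positive constant that may change from line to line.
As usual, $\tau$ counts divisors, $\omega$ counts prime divisors, $\TT=\RR/\ZZ$ and $e(u)=e^{2\pi iu}$.

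\section{Geometric preliminaries}\label{S2}

Let $K=\QQ(\sqrt{-q})$ have ring of integers $\Ocal$, class number $h$ and $w$ units. Put $\Ocal_p=\Ocal\otimes\ZZ_p$.
The lattice $\fa=\ZZ+\ZZ z$ is a fractional ideal, and $\fc=\fa\bar\fa^{-1}$ has norm one.
The parametrisation below is of the type used by Gross and Zagier \cite[Ch.~II]{GZ}. For $h=1$ compare \cite[\S2]{CF}.

\begin{lemma}\label{lem:param}
There are units $u_p\in\Ocal_p^\times$, for $p\mid q$, and a bijection between $\SL(2,\ZZ)$ and the pairs
$(\xi,\xi')\in\fc\times\Ocal$ such that
\begin{equation}\label{eq:pairs}
N\xi'-N\xi=q,\qquad \xi'\equiv u_p\xi\pmod{\sqrt{-q}\,\Ocal_p}\quad\text{for all }p\mid q.
\end{equation}
The matrix attached to $(\xi,\xi')$ has radius $N\xi+q/2$ and angle $\arg(i\xi/\xi')$.
\end{lemma}

\begin{proof}
Let $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ be a rational matrix, and let $T$ be the $\QQ$-linear map of $K$ with
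$T(z)=az+b$ and $T(1)=cz+d$. There are unique $\xi,\xi'\in K$ with $\sqrt{-q}\,T(u)=\xi'u-\xi\bar u$,
and $q\det\gamma=N\xi'-N\xi$. If $\det\gamma=1$, then $\gamma z=T(z)/T(1)$ gives
\[
i\,\frac{\gamma z-z}{\gamma z-\bar z}=\frac{i\xi}{\xi'}.
\]
The left side has modulus $\tanh\frac12\rho(z,\gamma z)$ and argument $\theta(\gamma)$. This proves the last assertion.

The matrix is integral if and only if $T\fa\subseteq\fa$, which we check at each prime $p$.
Write $\fa\otimes\ZZ_p=t\Ocal_p$, $u_p=\bar t/t$ and $\Ocal=\ZZ[v]$, where $v-\bar v=\sqrt{-q}$. Then
\[
T(t)/t=(\xi'-u_p\xi)/\sqrt{-q},\qquad T(tv)/t=vT(t)/t+u_p\xi.
\]
Both numbers lie in $\Ocal_p$ exactly when $u_p\xi\in\Ocal_p$ and $\xi'-u_p\xi\in\sqrt{-q}\,\Ocal_p$.
\end{proof}

To a radius $n$ we attach the integers $m=n-q/2$ and $m'=m+q$. To $\gamma\in\Gamma_{z,n}$ we attach the integral ideals
$\fm=\xi\fc^{-1}$ and $\fm'=\xi'\Ocal$, of norms $m$ and $m'$. Thus $|\Gamma_{z,n}|\ll\tau(m)\tau(m')$.
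We shall use that
\begin{equation}\label{eq:stable}
\zeta/\bar\zeta\equiv1\pmod{\sqrt{-q}\,\Ocal_p}\qquad(\zeta\in\Ocal_p^\times).
\end{equation}

\subsection{Angles as subset sums}
Let $G$ be the group of lattices $u\fb$, with $u\in\CC^\times$ and $\fb$ a fractional ideal, modulo real scalars.
We write it additively and denote the class of $\fb$ by $[\fb]$, so that $[\bar\fb]=-[\fb]$.
It is a compact group with $h$ components. We identify its identity component $G^0$ with $\TT$ by
$u\Ocal\mapsto w\arg(u)/2\pi$, and we give $G$ its Haar probability measure.

For each $j\in\ZZ$ there are $h$ characters of $G$ that restrict to $e(ju)$ on $G^0$.
We say that they have \emph{frequency} $j$, and we call their set $\Psi_j$. These are the Hecke characters of conductor one. Put
\[
E_j(u):=e(ju)\mathbf 1_{G^0}(u)=\frac1h\sum_{\psi\in\Psi_j}\psi(u).
\]
Given $g_1,\dots,g_k,g'_1,\dots,g'_{k'}\in G$, write $g_S=\sum_{i\in S}g_i$. For $u,u'\in G$ and an arc $I\subseteq\TT$ let
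\begin{equation}\label{def:R}
R_{u,u'}(I):=\#\{(S,S'):\ u+g_S\in G^0,\ u'+g'_{S'}\in G^0,\ u+g_S+u'+g'_{S'}\in I\},
\end{equation}
where $S$ and $S'$ run over the subsets of $\{1,\dots,k\}$ and $\{1,\dots,k'\}$. Finally, let
\[
D(\ell):=\sup_{u,u'}\,\sup_{|I|\leq\ell}\bigl|R_{u,u'}(I)-|I|R_{u,u'}(\TT)\bigr|.
\]

\begin{proposition}\label{prop:cube}
Let $n\in\Ncal_z(x)$. Let $a=N(\fp_1\cdots\fp_k)$ and $a'=N(\fp'_1\cdots\fp'_{k'})$ be products of distinct split primes
that divide $m$, respectively $m'$, exactly once. Take $g_i=[\fp_i]$, $g'_i=-[\fp'_i]$ and
$W=4^{\omega(q)}\tau(m/a)\tau(m'/a')$. Then
\[
\min_{u,u'}R_{u,u'}(\TT)\ll|\Gamma_{z,n}|\ll W\max_{u,u'}R_{u,u'}(\TT),\qquad \Delta_n(\ell)\ll WD(\ell).
\]
\end{proposition}

\begin{proof}
For each pair $(\xi,\xi')$ of radius $n$ we have $\fm=\fe\,\fp_S\bar\fp_{S^c}$, where $\fp_S=\prod_{i\in S}\fp_i$ and $N\fe=m/a$.
The ideal $\fm'$ factors in the same way. Call two pairs equivalent if their quotient is $(\zeta/\bar\zeta,\zeta'/\bar\zeta')$, where
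$\zeta\Ocal$ lies in the group generated by the $\fp_i$, and $\zeta'\Ocal$ in the group generated by the $\fp'_i$.

We claim that there are at most $W$ classes. Fix $\fe,\fe'$ and one pair $(\xi_0,\xi'_0)$ with these ideals, having sets $S_0,S'_0$.
For any other such pair, Hilbert's Theorem 90 gives $\xi/\xi_0=\zeta/\bar\zeta$, and the ideal $\zeta\fp_{S_0}\fp_S^{-1}$
equals its conjugate. After we multiply $\zeta$ by a rational number, this ideal is one of the $2^{\omega(q)}$ products of distinct ramified primes.
The same applies to $\xi'$. Pairs that give the same two products are equivalent, which proves the claim.

The class of $(\xi_0,\xi'_0)$ is obtained by letting $\zeta$ and $\zeta'$ run over the generators of those ideals
$\fp_S/\fp_{S_0}$ and $\fp'_{S'}/\fp'_{S'_0}$ that are principal. Indeed, by \eqref{eq:stable} all the resulting pairs satisfy \eqref{eq:pairs}.
Their angles are $\theta=\theta_0+2\arg\zeta-2\arg\zeta'$, so that in $\TT$
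\[
w\theta/4\pi=w\theta_0/4\pi+(g_S-g_{S_0})+(g'_{S'}-g'_{S'_0}).
\]
Each admissible $(S,S')$ gives $(w/2)^2$ pairs, divided evenly among the $w/2\leq3$ angles that solve this equation.
So each class is described by one function $R_{u,u'}$, and it remains to sum over the classes.
\end{proof}

For prime discriminants $h$ is odd, and there is an exact product formula.

\begin{proposition}\label{prop:prime}
Let $-q$ be a prime discriminant and $n\in\Ncal_z(x)$. Every pair of integral ideals $(\fm,\fm')$ of norms $m,m'$,
with $\fc\fm$ and $\fm'$ principal, comes from the same number $c_n\in[1,18]$ of elements of $\Gamma_{z,n}$. Moreover, if
\[
A_j:=\sum_{N\fm=m}E_j([\fc]+[\fm]),\qquad A'_j:=\sum_{N\fm'=m'}E_j([\fm']),
\]
then
\begin{equation}\label{eq:parseval}
\Delta_n(\ell)^2\gg J^{-2}\sum_{1\leq j\leq J}|A_jA'_j|^2\qquad(J\geq1/\ell).
\end{equation}
\end{proposition}

\begin{proof}
Fix a pair $(\xi_0,\xi'_0)$ of radius $n$. If $\xi$ generates $\fc\fm$, then $\xi/\xi_0=\zeta/\bar\zeta$ for some $\zeta\in K^\times$.
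The only ramified prime is principal, so after multiplying $\xi$ by a unit we may take $\zeta$ coprime to $q$.
Choose a generator $\xi'$ of $\fm'$ in the same way. For units $u,u'$, it follows from \eqref{eq:stable} that
$(u\xi,u'\xi')$ satisfies \eqref{eq:pairs} if and only if $(u\xi_0,u'\xi'_0)$ does.
This proves the first assertion. It also gives $|\sum_\gamma e^{iwj\theta(\gamma)}|=c_n|A_jA'_j|$.
To obtain \eqref{eq:parseval}, apply Parseval's identity to the number of angles in a moving arc of length $\pi/(6J)$.
\end{proof}

\subsection{Sifting the orbit}
The next lemma is a simple case of the sieve in orbits (cf.~\cite{NS}).

\begin{lemma}\label{lem:orbit}
There is an absolute constant $c_0>0$ with the following property. Let $\Pcal$ be a set of split primes not exceeding $y:=x^{c_0}$.
Let $\fb,\fb'$ be integral ideals whose norms $b,b'$ are coprime, composed of primes in $\Pcal$, and satisfy $bb'\leq y^{200}$.
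Then, for large $x$, the number of $\gamma$ with radius in $\Ncal_z(x)$ such that the parts of $\fm,\fm'$ above $\Pcal$ are $\fb,\fb'$ is
\[
\asymp\frac{x}{q\,bb'}\prod_{p\mid bb'}\frac{(p-1)^2}{p(p+1)}\prod_{p\in\Pcal,\ p\nmid bb'}\frac{(p-1)(p-2)}{p(p+1)}.
\]
\end{lemma}

\begin{proof}
Put $X=2x/q$. Every coset of the principal congruence subgroup $\Gamma(v)$ in $\SL(2,\ZZ)$ contains
\begin{equation}\label{eq:selberg}
12X/|\SL(2,\ZZ/v\ZZ)|+O(X^{11/12})
\end{equation}
matrices with $\cosh\rho(z,\gamma z)\leq X$, uniformly in $v$ and $z$. Let us recall why.
By Selberg's bound $\lambda_1\geq3/16$ \cite{Se}, integration over balls of radius $\operatorname{arcosh}X$ has norm $O(X^{3/4})$ on the
functions of mean zero in $L^2(\Gamma(v)\backslash\HH)$. We test this operator on the discs of radius $X^{-1/12}$ around
two points of $\Gamma z$, each normalised to have mass one. Points of $\Gamma z$ have imaginary part at most $\sqrt q$, so each disc meets $O(1)$ of its translates.
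The spectral error is therefore $O(X^{3/4+1/6})$, and removing the smoothing costs $O(X^{1-1/12})$.

Now let $p=\fp\bar\fp$ split, so that $\fa\otimes\ZZ_p\cong\ZZ_p\times\ZZ_p$. In this basis, the valuations of the off-diagonal entries of the map $T$
from Lemma \ref{lem:param} are those of $\fm$ at $\fp$ and $\bar\fp$. The valuations of the diagonal entries are those of $\fm'$.
In $\SL(2,\ZZ_p)$, all four entries are units with probability $(p-1)(p-2)/(p(p+1))$.
Two opposite entries have given valuations with sum $l\geq1$ with probability $p^{-l}(p-1)^2/(p(p+1))$.

The conditions at the primes dividing $bb'$ are congruences modulo $(bb')^2$. The others form a sieve of dimension at most four,
unless $2\in\Pcal$ and $2\nmid bb'$, in which case both sides vanish. For small $c_0$, the result follows from
\eqref{eq:selberg} and the fundamental lemma of the sieve \cite[Ch.~6]{FI}.
\end{proof}

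\section{Prime factors of the radii}\label{S3}

Siegel's theorem gives $h=L^{\alpha/2+o(1)}$. We also use the prime number theorem for Hecke characters in the following form.
For fixed $\eta,B>0$, for $\psi\in\Psi_j$ with $|j|\leq L^B$, and for $t\geq\exp(L^\eta)$,
\[
\sum_{N\fp\leq t}\psi([\fp])=\mathbf 1_{\psi=1}\operatorname{li}(t)+O(tL^{-B}).
\]
This follows from the classical zero-free region \cite[\S5.10]{IK} and Siegel's theorem. (An exceptional zero can occur only for real $\psi$,
and then $L(s,\psi)$ is a product of two Dirichlet $L$-functions.) By a diagonal argument, the estimate remains valid for each fixed $B$ if
$\eta=\eta(x)$ tends to zero slowly enough. We fix such a function, with $\eta\geq1/\log\log L$, and put
\[
y_0:=\exp(L^\eta),\qquad y_1:=\exp(L^{1-\eta}).
\]
A prime is \emph{small}, \emph{medium} or \emph{large} according as it lies in $[2,y_0]$, $(y_0,y_1]$ or $(y_1,\infty)$.
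By the Erd\H{o}s--Tur\'an inequality and partial summation, for any arc $C$ in a component of $G$ and for $y_0\leq t_1<t_2\leq2x$,
\begin{equation}\label{eq:hecke}
\sum_{\substack{t_1<N\fp\leq t_2\\ \fp\text{ split},\ [\fp]\in C}}\frac1{N\fp}=\meas(C)\log\frac{\log t_2}{\log t_1}+O_B(L^{-B}).
\end{equation}
In particular, the sum $\lambda$ of the reciprocals of the medium split primes is $(\frac12+o(1))\log L$.

Let $d,d'$ be the parts of $m,m'$ composed of small primes, and let $a,a'$ be the parts composed of medium primes.
A set is \emph{negligible} if it has $O_B(xL^{-B})$ elements for every $B$. By H\"older's inequality and the bound $|\Gamma_{z,n}|\ll\tau(m)\tau(m')$,
a negligible set of radii carries a negligible set of matrices.

\begin{lemma}\label{lem:regular}
Outside a negligible set, the radii $n\in\Ncal_z(x)$ have the following properties:
$m\geq\sqrt x$; neither $m$ nor $m'$ is divisible by the square of a prime $p>y_0$;
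$da,d'a'\leq\exp(L^{1-\eta/2})$; and $\tau(m/a),\tau(m'/a')\lesssim1$.
\end{lemma}

\begin{proof}
The first two properties are clear. For the third, $O(xe^{-cu})$ integers up to $2x$ have $y_1$-smooth part larger than $y_1^u$ \cite[Theorem 07]{HT}.
For the last, use Markov's inequality and the elementary bound
\[
\sum_{m\leq2x}\tau(m/a)^\nu\ll_\nu x\exp\Bigl(2^\nu\sum_{p\leq2x,\ p\text{ not medium}}\frac1p\Bigr)\lesssim x,
\]
which holds for each fixed $\nu$.
\end{proof}

We call these radii \emph{regular}. Since $m$ and $m'$ are norms, their medium and large prime factors all split.
Let $k=\omega(a)$ and $k'=\omega(a')$, and let $r$ be the number of large prime factors of $m$.
Then $r=o(\log L)$, so the largest of them exceeds $x^{1/\log L}$.

A \emph{labelling} of a regular radius consists of an ordering of each of four lists, namely the medium and the large prime factors of $m$ and of $m'$,
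together with a prime ideal (a \emph{label}) above each of these primes. The labellings of one radius receive equal weights, with sum $1$.
For $\Bcal\subseteq G^l$, let $\Bcal^+$ be the set of points obtained from $\Bcal$ by moving each coordinate by at most $L^{-20}$ within its component.

\begin{proposition}\label{prop:transfer}
Let $k,k'\geq0$, and declare some of the $k+k'$ medium labels \emph{frozen}. Call the other medium labels, and the large labels of $m$, \emph{free}.
For each choice of $d,d',r$ and of the frozen labels, let $\Bcal$ be a subset of $G^l$ with $\meas(\Bcal^+)\leq\varpi$, where $l$ is the number of free labels.
Then the labelled radii with these $k,k'$, for which the classes of the free labels form a point of $\Bcal$, have total weight
\[
\lesssim\varpi\,\frac{x}{L^2}\,\frac{\lambda^{k+k'}}{k!\,k'!}.
\]
The same holds with the large labels of $m'$ in place of those of $m$.
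\end{proposition}

Summed over $k$ and $k'$, this bound is $\lesssim\varpi x/L$.

\begin{proof}
Divide each component of $G$ into $\lceil L^{20}\rceil$ equal arcs, which we call cells.
Fix $d,d',a,a'$ and all large labels of $m$ except the largest one, $\fp$. Write $m=uN\fp$ and $X=2x/u$. We may assume $X\geq x^{1/\log L}$.
We claim that the number of admissible $\fp$ with $[\fp]$ in a given cell $C$ is
\begin{equation}\label{eq:sector}
\lesssim\frac{X}{L^2}\,\frac{(d,d')\tau(d')}{d'a'}\meas(C).
\end{equation}

Let $f$ be the reduced quadratic form attached to the component containing $C$. The ideals with class in $C$ and norm at most $X$ correspond to the points of $\ZZ^2$
in a sector of the ellipse $f\leq X$. This sector has diameter $O(\sqrt X)$ and area $2\pi hX\meas(C)/(w\sqrt q)\lesssim X\meas(C)$.
So each residue class of $\ZZ^2$ contains the expected number of these points, up to an error $O(\sqrt X)$.

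Locally $f$ is a unit multiple of the norm form of $\Ocal$, so any congruence $f\equiv b\pmod v$ has density at most $\tau(v)/v$.
The density is at most $1/v$ if $v$ is a split prime not dividing $b$.
Hence the condition $d'a'\mid uf+q$ has density at most $(d,d')\tau(d')/(d'a')$.
Furthermore, $f(uf+q)$ is divisible by no medium prime $p\nmid aa'$.
This removes a proportion $3/p+O(p^{-2})$ of the classes if $p$ splits, and $1/p+O(p^{-2})$ if $p$ is inert.
Since $d'a'y_1=X^{o(1)}$, the upper bound sieve gains a factor $L^{-2+o(1)}$, and \eqref{eq:sector} follows.

Now cover $\Bcal$ by products of cells contained in $\Bcal^+$, and sum \eqref{eq:sector} over the other free labels by \eqref{eq:hecke}.
Then sum over the frozen labels. The largest prime can occupy any of $r$ positions, so the total weight is
\[
\lesssim\varpi\,\frac{x}{L^2}\,\frac{(2\lambda)^{k+k'}}{2^{k+k'}k!\,k'!}
\sum_{r\geq1}\frac{r(\eta\log L+1)^{r-1}}{2^rr!}\sum_{d,d'}\frac{(d,d')\tau(d')}{dd'}.
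\]
Both sums are $O(L^{O(\eta)})$. For $m'$, replace $uf+q$ by $uf-q$.
\end{proof}

\section{Random subset sums}\label{S4}

In this section $g_1,\dots,g_k,g'_1,\dots,g'_{k'}$ are independent and uniformly distributed in $G$, and $k,k'\leq2\log L$.
We say that $U\lesssim V$ \emph{with high probability} if, for each fixed $\eps>0$, the event $U>L^\eps V$ has probability $O(L^{-c})$ for some $c>0$.
If this is true for every $c$, we say \emph{with overwhelming probability}.

Put $\mu(s)=\log M(s)$ and $\iota(s)=s\mu'(s)-\mu(s)$. Since $\mu$ is convex, $\iota$ increases on $[1,2]$.
From $M(s)=\Gamma(s+1)/\Gamma(s/2+1)^2$ we find
\[
M(1)=4/\pi,\quad M(2)=2,\quad \mu'(0)=0,\quad\iota(1)=\log\pi-1,\quad\iota(2)=1-\log2.
\]
The derivative of $(t+\mu(s))/s$ in $s$ is $(\iota(s)-t)/s^2$, which gives the values of $\delta$ stated in the introduction.
Also $M(2)\leq2^{2-s}M(s)$, that is,
\begin{equation}\label{eq:Mlow}
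M(s)\geq2^{s-1}\qquad(1\leq s\leq2).
\end{equation}

\subsection{Upper bounds}
For a function $F$ on $G$, put $F^{(i)}(u)=\sum_{S\subseteq\{1,\dots,i\}}F(u+g_S)$.

\begin{lemma}\label{lem:sup}
Let $F$ be a linear combination of characters of frequency $O(L^3)$. With overwhelming probability, uniformly in $F$,
\[
\|F^{(k)}\|_\infty\lesssim\|F\|_\infty+\max_{i\leq k}\|F^{(i)}\|_1.
\]
\end{lemma}

\begin{proof}
Fix $\nu>2$. For $U,V\geq0$ we have $(U+V)^\nu\leq2(U^\nu+V^\nu)+O_\nu((UV)^{\nu/2})$.
Now $F^{(i+1)}(u)=F^{(i)}(u)+F^{(i)}(u+g_{i+1})$, and for uniform $u$ the points $u$ and $u+g_{i+1}$ are independent.
Averaging over $g_{i+1}$ alone, we get
\[
\EE\|F^{(i+1)}\|_\nu^\nu\leq4\|F^{(i)}\|_\nu^\nu+O_\nu\bigl(\|F^{(i)}\|_{\nu/2}^\nu\bigr)
\leq5\|F^{(i)}\|_\nu^\nu+O_\nu\bigl(\|F^{(i)}\|_1^\nu\bigr),
\]
where the second step uses the inequalities of H\"older and Young.

We may assume $F\neq0$. The numbers $B_i=\|F\|_\infty+\max_{l\leq i}\|F^{(l)}\|_1$ do not decrease, and $B_i$ depends only on $g_1,\dots,g_i$.
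Hence $b_i=\EE(\|F^{(i)}\|_\nu/B_i)^\nu$ satisfies $b_0\leq1$ and $b_{i+1}\leq5b_i+O_\nu(1)$. Thus $b_k\ll_\nu5^k\leq L^4$.
By Bernstein's inequality, $|F^{(k)}|$ exceeds half its maximum on an arc of length $\gg L^{-3}$. So
$\|F^{(k)}\|_\infty^\nu\ll_\nu hL^3\|F^{(k)}\|_\nu^\nu$.
Therefore $\|F^{(k)}\|_\infty>L^\eps B_k$ has probability $O_\nu(hL^{7-\eps\nu})$, and $\nu$ is arbitrary.
\end{proof}

For $1\leq s\leq2$, Parseval's identity gives
\begin{equation}\label{eq:Ls}
\|F^{(i)}\|_1^s\leq\|F^{(i)}\|_2^s\leq\sum_\psi|\widehat F(\psi)|^s\prod_{l\leq i}|1+\psi(g_l)|^s.
\end{equation}
The product has mean $M(s)^i$ if $\psi$ has non-zero frequency. For $s=2$ this holds for every $\psi\neq1$.
Lemma \ref{lem:sup} and the trivial bound $|E_j^{(k)}|\leq2^k$ now give
\begin{equation}\label{eq:Ej}
\EE\|E_j^{(k)}\|_\infty^s\lesssim H_k:=1+h^{1-s}M(s)^k\qquad(0<|j|\ll L^3).
\end{equation}

\begin{proposition}\label{prop:upper}
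Let $1\leq s\leq2$ and $L^{-1}\leq\ell\leq1$.
\begin{enumerate}
\item[(i)] With overwhelming probability, $\|E_0^{(k)}\|_\infty\lesssim1+2^k/h$.
\item[(ii)] With high probability, $\|E_0^{(k)}-2^k/h\|_\infty\lesssim1+(2^k/h)^{1/2}$.
\item[(iii)] With high probability, $D(\ell)\lesssim1+(\ell^{s-1}H_kH_{k'})^{1/s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{lem:sup} for $E_0$, because $\|E_0^{(i)}\|_1=2^i/h$.
For (ii), apply the lemma to $E_0-1/h$ and use \eqref{eq:Ls} with $s=2$.

For (iii), note that $2^{k+k'}\leq L^3$ and that a rotation of $I$ can be absorbed in $u'$. So it suffices to treat $O(L^3)$ arcs $I$.
We bound $\mathbf 1_I$ above and below by Selberg's polynomials of degree $\lceil L^3\rceil$ \cite[Ch.~1]{Mo}.
At a cost $O(1)$, this replaces $\mathbf 1_I-|I|$ by a trigonometric polynomial $f$ with
\[
\widehat f(0)=0,\qquad\|f\|_\infty\ll1,\qquad\widehat f(j)\ll\ell_j:=\min(\ell,1/|j|).
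\]
Put $F=f\mathbf 1_{G^0}$ and
\[
F_u(v):=\mathbf 1_{G^0}(v)F^{(k)}(u+v)=\sum_j\widehat f(j)E_j^{(k)}(u)E_j(v).
\]
We must bound $\sup_{u'}|\sum_{S'}F_u(u'+g'_{S'})|$, and it is enough to take one $u$ in each component.

Apply Lemma \ref{lem:sup} to $F$ with the $g_i$. Then, with the $g_i$ fixed, apply it to $F_u$ with the $g'_i$, noting that $\|F_u\|_\infty\leq\|F^{(k)}\|_\infty$.
With overwhelming probability the conclusions hold for all our $u$ and $f$ at once. By \eqref{eq:Ls} we then have $D(\ell)\lesssim1+\Xi^{1/s}$, where
\[
\Xi=\sum_{0<|j|\leq\lceil L^3\rceil}\ \sum_{\psi\in\Psi_j}\frac{\ell_j^s}{h^s}
\Bigl(\sum_{i\leq k}\prod_{l\leq i}|1+\psi(g_l)|^s+\|E_j^{(k)}\|_\infty^s\sum_{i\leq k'}\prod_{l\leq i}|1+\psi(g'_l)|^s\Bigr).
\]
Since $\sum_j\ell_j^s\lesssim\ell^{s-1}$, \eqref{eq:Ej} gives $\EE\,\Xi\lesssim\ell^{s-1}H_kH_{k'}$. Markov's inequality completes the proof.
\end{proof}

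\subsection{Lower bounds}
From here to the end of the section, $h$ is odd. For a non-trivial $\chi\in\Psi_0$ let $o(\chi)\geq3$ be its order. Put
\[
\rho_o:=\frac{\pi^4}{45(4o^2-1)^2},\qquad\Theta:=\frac1h\sum_{1\neq\chi\in\Psi_0}\exp(k\rho_{o(\chi)}).
\]
Since $\rho_3<1/550$, we always have $\Theta\leq e^{k/550}$.

Let $\Dcal,\Dcal'$ be non-empty multisets in $G$ of size $\lesssim1$, and take $k'=k$. Define
\[
\Phi_j(u):=\sum_{v\in\Dcal}E_j^{(k)}(u+v),\qquad Y_j:=\|\Phi_j\|_2,\qquad Z_j:=\|\Phi_j\|_\infty.
\]
Define $Y'_j,Z'_j$ in the same way from $\Dcal'$ and the $g'_i$.

\begin{proposition}\label{prop:lower}
Let $h\leq2^k$, $1\leq J\leq L$ and $1\leq s\leq2$. Assume that $Jh^2\geq e^{2k\iota(s)}$.
If $s<2$, assume also that equality holds here and that $\Theta^2\lesssim J$. Put $V=(Jh^{2-2s}M(s)^{2k})^{1/s}$.
Then for fixed $\eps\in(0,1)$, with probability $1-O(L^{-c})$,
\begin{equation}\label{eq:flat}
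\sum_{1\leq j\leq JL^\eps}(Y_jY'_j)^2\geq V^2,\qquad\sum_{1\leq j\leq JL^\eps}(Z_jZ'_j)^2\leq L^{3\eps}V^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Mlow} we have $H_k\leq2h^{1-s}M(s)^k$. So \eqref{eq:Ej} gives $\EE\sum_j(Z_jZ'_j)^s\lesssim L^\eps V^s$.
The second inequality follows by Markov's inequality, because the $\ell^2$ norm is at most the $\ell^s$ norm.

For the first inequality, put $X_\psi=\prod_{i\leq k}|1+\psi(g_i)|$ and $v_\psi=|\sum_{v\in\Dcal}\psi(v)|^2\lesssim1$.
Then $Y_j^2=h^{-2}\sum_{\psi\in\Psi_j}v_\psi X_\psi^2$. Define
\[
U_\psi:=\frac{X_\psi^s}{M(s)^k}\,\mathbf 1\Bigl(|\log X_\psi-k\mu'(s)|\leq\frac\eps{20}\log L\Bigr),\qquad
T_j:=\frac1h\sum_{\psi\in\Psi_j}v_\psi U_\psi,\qquad v_j:=\frac1h\sum_{\psi\in\Psi_j}v_\psi,
\]
and define $T'_j,v'_j$ likewise. For $j\neq0$, consider the probability law with density $X_\psi^s/M(s)^k$.
Under it, $\log X_\psi$ is a sum of $k$ independent variables of mean $\mu'(s)$, with exponential tails uniformly in $s$.
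So Chernoff's bound gives $\EE T_j=(1-O(L^{-c}))v_j$.

\emph{Choice of frequencies.} The sequence $v_jv'_j$ is the Fourier transform of a positive symmetric measure on $\TT$ that has mass at least $1$ at the origin.
Integrating the Fej\'er kernel against this measure, and using $v_0v'_0\lesssim1$, we get $\sum_{1\leq j\leq JL^\eps}v_jv'_j\gg JL^\eps$.
Put $Q=L^{\eps/10}$, and call two frequencies related if their ratio is a quotient of positive integers not exceeding $Q$.
Each frequency is related to at most $Q^2$ others. By greedy colouring, there is a set $\Jcal_0\subseteq[1,JL^\eps]$ of pairwise unrelated frequencies with
\[
\Sigma:=\sum_{j\in\Jcal_0}v_jv'_j\gg JL^{4\eps/5}.
\]

\emph{Correlations.} Write $|1+e(u)|^s=M(s)\sum_la_le(lu)$. Then $a_0=1$, $a_{-l}=a_l$, and $a_l=a_{l-1}(s/2-l+1)/(s/2+l)$ for $l\geq1$.
Thus $|a_2|\leq1/15$, and by induction $|a_l|\leq1/(4l^2-1)$ for $l\geq2$. Dropping the truncation, we have
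\[
\EE\,U_\psi U_{\psi_1}\leq\Bigl(\sum_{\psi^l=\psi_1^{l_1}}a_la_{l_1}\Bigr)^k.
\]
If the two frequencies are unrelated, the inner sum is $1+O(1/Q)$.
If they are equal and $\psi\neq\psi_1$, then $l=l_1$ is a multiple of $o=o(\psi/\psi_1)$.
The inner sum is then at most $1+\rho_o$, and it equals $1$ when $s=2$.
Finally, $U_\psi\leq e^{k\iota(s)}L^{\eps/10}\leq hJ^{1/2}L^{\eps/10}$ and $\EE U_\psi\leq1$.
Together these bounds give $\EE T_j^2\lesssim J^{1/2}L^{\eps/10}$.

It follows that $T=\sum_{j\in\Jcal_0}T_jT'_j$ satisfies $\EE T=(1-O(L^{-c}))\Sigma$ and
\[
\EE T^2\leq(1+O(k/Q))\Sigma^2+J^2L^{6\eps/5+o(1)}=(1+O(L^{-c}))\Sigma^2.
\]
By Chebyshev's inequality, $T\geq\Sigma/2$ with probability $1-O(L^{-c})$. On this event
\[
\sum_j(Y_jY'_j)^2\geq T\,h^{-2}M(s)^{2k}e^{2k(2-s)\mu'(s)}L^{-\eps/10}.
\]
The hypothesis on $J$ says that $Jh^{-2}M(s)^{2k}e^{2k(2-s)\mu'(s)}=V^2$, so the right side exceeds $V^2$.
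\end{proof}

The norm $Y_j$ is an average over all ideal classes, whereas a circle sees only one class. A few more random elements bridge this gap.

\begin{lemma}\label{lem:boost}
Fix $\eps\in(0,1/10)$. Let $\Phi\neq0$ be a linear combination of characters of one frequency $j\neq0$, with $\|\Phi\|_2\geq L^{-2\eps}\|\Phi\|_\infty$.
Let $u\in G$, and let $u_1,\dots,u_l$ be independent and uniform in $G$, where $10\eps\log L\leq l\leq\log L$. Then with probability $1-O(L^{-c})$,
\[
\Bigl|\sum_{\pm}\Phi(u\pm u_1\pm\dots\pm u_l)\Bigr|\geq2L^{-\eps}\|\Phi\|_2.
\]
\end{lemma}

\begin{proof}
The set where $|\Phi|\geq\frac12\|\Phi\|_2$ has measure at least $\frac34L^{-4\eps}$.
Doubling preserves Haar measure on $G$, so the $2^{l-1}\gg L^{6\eps}$ points $u+u_1\pm u_2\pm\dots\pm u_l$ are uniform and pairwise independent.
By Chebyshev's inequality, one of them lies in this set with probability $1-O(L^{-2\eps})$.

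Fix such $u_i$ and replace them by $u_i+t_i$, with $t_i$ independent and uniform in $G^0$. This replacement does not change the overall distribution.
Up to a factor of modulus one, our sum becomes a polynomial $P$ of degree at most one in each of the variables $e(2jt_i)$.
One of its coefficients has modulus at least $\frac12\|\Phi\|_2$.

For $0<\sigma\leq1/2$, the integral $\int_0^1|1+be(t)|^{-\sigma}dt=\sum_v\binom{-\sigma/2}{v}^2b^{2v}$ increases with $b\in[0,1]$. Hence
\[
\int_0^1|P_0+P_1e(t)|^{-\sigma}dt\leq M(-\sigma)\max(|P_0|,|P_1|)^{-\sigma}\qquad(P_0,P_1\in\CC).
\]
Applying this to one variable at a time, we get $\EE|P|^{-\sigma}\leq M(-\sigma)^l(\frac12\|\Phi\|_2)^{-\sigma}$.
Since $\mu(-\sigma)=O(\sigma^2)$, the event $|P|<2L^{-\eps}\|\Phi\|_2$ has probability $O(L^{-\sigma\eps+O(\sigma^2)})$.
Take $\sigma$ to be a small multiple of $\eps$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{S5}

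We may take $\eps$ small, and it is enough to prove the theorems with $O(\eps)$ in place of $\eps$.
Since $\Delta_n(\ell)$ is monotone in $\ell$ and at least $1$, it is also enough to treat finitely many $\beta\in[0,1]$, one at a time. Put $\ell=L^{-\beta}$.

\subsection{Proof of Theorem \ref{thm1}}
For regular radii, Proposition \ref{prop:cube} applies with $W\lesssim1$.
The quantity $R_{u,u'}(\TT)$ is the product of $E_0^{(k)}(u)$ and its analogue for the $g'_i$.
It depends only on the components of the generators. So Propositions \ref{prop:upper}(i) and \ref{prop:transfer} show that, outside a negligible set,
\begin{equation}\label{eq:mult}
|\Gamma_{z,n}|\lesssim(1+2^k/h)(1+2^{k'}/h)\qquad\text{whenever }k,k'\leq2\log L.
\end{equation}

\emph{The number of radii.} Put
\[
P(k,k'):=\frac x{L^2}\,\frac{\lambda^{k+k'}}{k!\,k'!}\min\Bigl(1,\frac{2^{k+k'}}q\Bigr).
\]
Apply Lemma \ref{lem:orbit} to the set of medium split primes. The number of matrices whose radius is regular and has given $k,k'$ is
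\begin{equation}\label{eq:points}
\lesssim\frac{x}{qL^2}\,\frac{(2\lambda)^{k+k'}}{k!\,k'!}.
\end{equation}
Together with Proposition \ref{prop:transfer} for $\varpi=1$, this shows that there are $\lesssim P(k,k')$ such radii.

When $k=k'\leq2\log L$, the same lemma gives the lower bound that matches \eqref{eq:points}.
Indeed, $y_1^{2k}\leq y$, repeated medium primes contribute a proportion $o(1)$, and the bound is at least $xL^{-O(1)}$, so negligible sets do not matter.
Dividing by \eqref{eq:mult}, we obtain $|\Ncal_z(x)|\gtrsim P(k,k)$.

By Stirling's formula, for bounded $\kappa$ the sum of $P(k,k')$ over $k+k'=\kappa\log L$ is $xL^{\phi(\kappa)+o(1)}$, where
\[
\phi(\kappa)=-2+\kappa-\kappa\log\kappa+\min(0,\kappa\log2-\alpha).
\]
For $\kappa\geq3$ these sums decrease geometrically. For given $k+k'$, the terms are proportional to binomial coefficients.
The function $\phi$ is strictly concave, uniformly in $\alpha$. Its maximum is $-\vartheta(\alpha)$, attained at the point $\kappa_0$ of $[1,2]$ nearest to $\alpha/\log2$.
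This proves $|\Ncal_z(x)|=xL^{-\vartheta(\alpha)+o(1)}$. It also shows that all but a proportion $O(L^{-c})$ of the radii are regular and satisfy
\begin{equation}\label{eq:typical}
|k-\tfrac12\kappa_0\log L|\leq\eps\log L,\qquad|k'-\tfrac12\kappa_0\log L|\leq\eps\log L.
\end{equation}

\emph{The case $\alpha\geq\log2$.} Here $\kappa_0\log2\leq\alpha$. So \eqref{eq:mult} and \eqref{eq:typical} give
$\Delta_n(\ell)\leq|\Gamma_{z,n}|\leq L^{O(\eps)}$, as required.

\emph{The case $\alpha<\log2$.} Now $\kappa_0=1$ and $|\Ncal_z(x)|\gtrsim x/L$.
By Proposition \ref{prop:transfer}, sets $\Bcal$ with $\meas(\Bcal^+)\ll L^{-c}$ therefore account for a proportion $O(L^{-c/2})$ of the radii.
Moving each generator by $L^{-20}$ moves the points in \eqref{def:R} by $O(L^{-19})$.
By enlarging or shrinking the arcs, we see that this changes $1+D(\ell)$ by at most a bounded factor.
So parts (ii) and (iii) of Proposition \ref{prop:upper} hold, with a loss $O(L^\eps)$, for all but a proportion $O(L^{-c})$ of the radii.

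By \eqref{eq:mult} we have $|\Gamma_{z,n}|\leq L^{\log2-\alpha+O(\eps)}$. The matching lower bound follows from part (ii) if $\alpha\leq\log2-10\eps$, and it is trivial otherwise.
Next, \eqref{eq:Mlow} and \eqref{eq:typical} give $H_kH_{k'}\leq L^{\mu(s)-(s-1)\alpha+O(\eps)}$. So part (iii) yields
\[
\Delta_n(\ell)\leq L^{O(\eps)}\bigl(1+L^{(\mu(s)-(s-1)(\alpha+\beta))/s}\bigr).
\]
It remains to choose the value of $s$ that attains the minimum in \eqref{def:delta}.\qed

\subsection{Proof of Theorem \ref{thm2}}
Since $\Delta_n(\ell)\geq1$, we may assume $\alpha+\beta\leq\log2-20\eps$. We may also restrict to regular radii that satisfy \eqref{eq:typical}, with $\kappa_0=1$.
We shall use Proposition \ref{prop:lower} with $k$ replaced by
\[
k_0:=\lfloor(\tfrac12-11\eps)\log L\rfloor,\qquad\text{and with}\qquad J:=\max\bigl(L^\beta,\ e^{2k_0\iota(1)}h^{-2}\bigr).
\]
Then $h\leq2^{k_0}$. Let $s$ be the largest number in $[1,2]$ such that $e^{2k_0\iota(s)}\leq Jh^2$.

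We first check that $s=2$ or $\Theta^2\lesssim J$. If $\alpha\geq1-\log2$, then $s=2$.
If $\beta\geq1/550$, then $J\geq L^{1/550}\geq\Theta^2$.
The same holds if $\alpha\leq1/7$ and $\eps$ is small, because $\iota(1)-1/7>0.00187>1/550$.
In the remaining case we assume GRH. Under it, Ellenberg and Venkatesh \cite[Proposition 3.1]{EV} showed that, for each fixed $o$, the $o$-torsion of the class group has order at most $q^{1/2-1/(2o)+o(1)}$.
Since $\alpha>1/7$, the characters of order $o$ then contribute $\lesssim L^{\rho_o/2-1/(14o)}\leq1$ to $\Theta$.
Those of order larger than $o$ contribute at most $L^{\rho_o}$ in total. Hence $\Theta\lesssim1$.

Take a labelled radius, and let $\fp_1,\dots,\fp_{k_0}$ be the first $k_0$ medium labels of $m$. Put
\[
\Phi_j(u)=\sum_{N\fb=dN(\fp_1\cdots\fp_{k_0})}E_j(u+[\fb]),
\]
and define $\Phi'_j$ in the same way from $m'$. Up to a translation, $\Phi_j$ is the function of Proposition \ref{prop:lower}
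with $g_i=2[\fp_i]$ and $\Dcal=\{[\fb]:N\fb=d\}$.
Doubling preserves Haar measure, and moving the labels by $L^{-20}$ changes the sums in \eqref{eq:flat} by $o(1)$, whereas $V\geq1$.
So by Proposition \ref{prop:transfer}, the inequalities \eqref{eq:flat} hold up to a factor $2$ outside a set of labelled radii of weight $O(xL^{-1-c})$.

Let $\Jcal$ be the set of $j\in[1,JL^\eps]$ with $Y_jY'_j\geq L^{-2\eps}Z_jZ'_j>0$, and give $j$ the mass $(Y_jY'_j)^2$.
By \eqref{eq:flat}, the total mass of $\Jcal$ is $\gg V^2$.
For $j\in\Jcal$, both $\Phi_j$ and $\Phi'_j$ satisfy the hypothesis of Lemma \ref{lem:boost}. Moreover,
\[
A_j=\sum_\pm\Phi_j([\fc]\pm u_1\pm\dots\pm u_l),
\]
where $u_1,\dots,u_l$ are the classes of the remaining labels of $m$, and $10\eps\log L\leq l\leq\log L$.

Now freeze $\fp_1,\dots,\fp_{k_0}$ and all medium labels of $m'$. Together with $d$ and $d'$, they determine $\Jcal$ and the masses.
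Let $\Bcal$ be the set of $(u_1,\dots,u_l)$ for which the $j$ with $|A_j|<L^{-\eps}Y_j$ carry more than a quarter of the mass of $\Jcal$.
Moving the $u_i$ by $L^{-20}$ changes $A_j$ by at most $L^{-10}Z_j\leq L^{-\eps}Y_j$.
So Lemma \ref{lem:boost} and Markov's inequality give $\meas(\Bcal^+)\ll L^{-c}$.
By Proposition \ref{prop:transfer}, we can discard the corresponding labelled radii at a cost $O(xL^{-1-c})$.
We then do the same with $m$ and $m'$ exchanged.

All but $O(xL^{-1-c})$ radii have a labelling that survives these steps. For them, at least half the mass of $\Jcal$ lies on frequencies with
$|A_jA'_j|\geq L^{-2\eps}Y_jY'_j$. By \eqref{eq:parseval}, applied with $JL^\eps$,
\[
\Delta_n(\ell)\gg L^{-3\eps}V/J=L^{-3\eps}(Jh^2)^{1/s-1}M(s)^{2k_0/s}.
\]
Write $Jh^2=L^t$. Then $t<\log2$, and the right side is at least $L^{\delta(t)-O(\eps)}$.
Either $t=\alpha+\beta+o(1)$, or $\alpha+\beta-o(1)\leq t\leq\iota(1)$. Since $\delta$ is constant on $[0,\iota(1)]$, in both cases
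$\delta(t)=\delta(\alpha+\beta)+o(1)$.\qed

\section{Large discriminants: Proof of Theorem \ref{thm3}}\label{S6}

In this section we cannot afford to lose factors $L^{o(1)}$. We may assume that $\eps<1$ and that $x$ is large.
Let $\Pcal$ be the set of all split primes up to $y=x^{c_0}$, and put
\[
\Lambda:=\sum_{p\in\Pcal}\frac1p,\qquad k_1:=\Bigl\lfloor\min\Bigl(\frac{\log h}{\log2},10\Lambda\Bigr)\Bigr\rfloor,\qquad
S:=\sum_{k\leq k_1}\frac{(2\Lambda)^k}{k!}.
\]
Since $\Lambda=(\frac12+o(1))\log L$, we have $k_1\geq(1+\eps)\Lambda$. Choose $\sigma\in(0,1)$ with $2^\sigma=1+\eps/2$. We shall prove
\begin{equation}\label{eq:both}
\sum_{n\in\Ncal_z(x)}|\Gamma_{z,n}|^\sigma\ll\frac xq\,e^{-4\Lambda}S^2\ll|\Ncal_z(x)|.
\end{equation}
Let $r(\fb)$ be the number of integral ideals with the same norm and the same ideal class as $\fb$.
If $\fb_1\mid\fb$, then $r(\fb_1)\leq r(\fb)$.

\subsection{The upper bound}
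Let $\fb,\fb'$ be the parts of $\fm,\fm'$ above $\Pcal$. Group the elements of $\Gamma_{z,n}$ according to $(\fm/\fb,\fm'/\fb')$.
By Proposition \ref{prop:prime}, a group has $c_nr(\fb)r(\fb')$ elements. Since $t^\sigma$ is subadditive, the left side of \eqref{eq:both} is at most
$\sum_\gamma(r(\fb)r(\fb'))^{\sigma-1}$.

We shorten $\fb$ and $\fb'$ by Erd\H{o}s's method \cite{Er}. If $N(\fb\fb')\leq y^{200}$, put $v=0$.
Otherwise, let $p$ be the least prime such that the part of $N(\fb\fb')$ composed of primes up to $p$ exceeds $y^{200}$.
Define $v\geq1$ by $y^{1/(v+1)}<p\leq y^{1/v}$, and replace $\fb,\fb'$ by their parts above the primes less than $p$. This can only increase the summand.
The new norms satisfy $y^{100}<bb'\leq y^{200}$, unless $m$ or $m'$ is divisible by a power of $p$ larger than $y^{100}$. Such radii form a negligible set.

Apply Lemma \ref{lem:orbit} to the split primes that are at most $y^{1/(v+1)}$ or divide $bb'$.
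Insert the factor $(bb'/y^{100})^{\varsigma}\geq1$, where $\varsigma=v/(4\log y)\leq1/(4\log2)<0.37$. The contribution of a given $v$ is then
\begin{equation}\label{eq:erdos}
\ll\frac xq\,e^{-4\Lambda}(v+1)^4e^{-25v}
\Bigl(\sum_bb^{\varsigma-1}\prod_{p\mid b}e^{4/p}\sum_{N\fb=b}r(\fb)^{\sigma-1}\Bigr)^2,
\end{equation}
where $b$ is composed of split primes up to $y^{1/v}$.

The innermost sum is the sum, over the $h$ ideal classes, of the $\sigma$-th power of the number of ideals of norm $b$ in the class.
So it is at most $\min(\tau(b),h^{1-\sigma}\tau(b)^\sigma)$. The squarefull part of $b$ contributes a convergent series.
For the primes in question we have $\sum_pp^{\varsigma-1}e^{4/p}\leq\Lambda+O(1)$. Thus the sum over $b$ is
\[
\ll\sum_{k\geq0}\frac{(\Lambda+O(1))^k}{k!}\min(2^k,h^{1-\sigma}2^{\sigma k})\ll S,
\]
because, by the choice of $\sigma$, the terms decrease geometrically beyond $k_1$.
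Summing \eqref{eq:erdos} over $v$ gives the first half of \eqref{eq:both}.

\subsection{The lower bound}
Now let $\fb,\fb'$ be the parts of $\fm,\fm'$ above the odd primes of $\Pcal$. We count only those $\gamma$ for which $bb'$ is squarefree,
$b,b'\leq y^{90}$ and $\omega(b),\omega(b')\leq k_1$. If $2$ splits, we also require $2\,\|\,m$.
On a given circle there are then $O(1)$ possibilities for $(\fm/\fb,\fm'/\fb')$, so the sum of $1/(r(\fb)r(\fb'))$ over the circle is $O(1)$.
By Lemma \ref{lem:orbit} and the Cauchy--Schwarz inequality,
\[
|\Ncal_z(x)|\gg\frac xq\,e^{-4\Lambda}\sum_{\fb,\fb'}\frac1{bb'r(\fb)r(\fb')}
\geq\frac xq\,e^{-4\Lambda}\Bigl(\sum_{\fb,\fb'}\frac1{bb'}\Bigr)^2\Bigl(\sum_\fb\frac{r(\fb)}b\Bigr)^{-2}.
\]
It suffices to show that the first sum on the right is $\gg S^2$ and that the second is $\ll S$.

Given $k,k'\leq k_1$, draw $k+k'$ primes independently from $\Pcal\cap(1000,y]$, with probabilities proportional to $1/p$.
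The expected number of coincidences is less than $1/4$. The expected values of $\log b$ and $\log b'$ are less than $11\log y$.
So all our conditions hold with probability at least $1/2$. Since $(\Lambda-O(1))^k\gg\Lambda^k$, we get $\sum1/(bb')\gg S^2$.

Since $h$ is odd, $\fb_1\fb_2$ and $\bar\fb_1\fb_2$ lie in the same class exactly when $\fb_1$ is principal.
So $r(\fb)$ counts the factorisations $\fb=\fb_1\fb_2$ with $\fb_1$ principal. In the second sum we drop the condition $b\leq y^{90}$.
If $\fb_1$ has a prime factor of norm larger than $y_0$, we sum over the largest one by \eqref{eq:hecke}. These terms contribute at most
\[
\frac1h\sum_{k\leq k_1}\frac{(4\Lambda)^k}{k!}+O(1)\ll S.
\]
The other terms contribute at most $S\sum1/N\fb_1$, where $\fb_1$ runs over the principal ideals of squarefree $y_0$-smooth norm.
Apart from $\Ocal$, these have no rational generator, so $O(t/\sqrt q)$ of them have norm at most $t$.
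Hence those of norm at most $\exp(L^{2\eta})$ contribute $1+O(L^{2\eta}/\sqrt q)\ll1$ to the last sum. By Rankin's trick, the rest contribute $o(1)$.
This proves \eqref{eq:both}, and with it Theorem \ref{thm3}.\qed

\begin{thebibliography}{99}

\bibitem{Bl} V.~Blomer, \emph{Binary quadratic forms with large discriminants and sums of two squareful numbers},
J.~Reine Angew.~Math.~\textbf{569} (2004), 213--234; II, J.~London Math.~Soc.~\textbf{71} (2005), 69--84.

\bibitem{BG} V.~Blomer, A.~Granville, \emph{Estimates for representation numbers of quadratic forms},
Duke Math.~J.~\textbf{135} (2006), 261--302.

\bibitem{CCLR} D.~Chatzakos, G.~Cherubini, S.~Lester, M.~S.~Risager, \emph{The hyperbolic circle problem over Heegner points}, arXiv:2506.13883.

\bibitem{CKLW} D.~Chatzakos, P.~Kurlberg, S.~Lester, I.~Wigman, \emph{On the distribution of lattice points on hyperbolic circles},
Algebra \& Number Theory \textbf{15} (2021), 2357--2380.

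\bibitem{CF} G.~Cherubini, A.~Fazzari, \emph{Hyperbolic angles from Heegner points}, arXiv:2206.08282.

\bibitem{De} B.~Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys.~Rev.~B \textbf{24} (1981), 2613--2626.

\bibitem{Di} D.~Dias, \emph{The angular distribution of integral ideal numbers with a fixed norm in quadratic extensions}, arXiv:1404.6271.

\bibitem{EV} J.~S.~Ellenberg, A.~Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int.~Math.~Res.~Not.~(2007), Art.~ID rnm002.

\bibitem{Er} P.~Erd\H{o}s, \emph{On the sum $\sum_{k=1}^xd(f(k))$}, J.~London Math.~Soc.~\textbf{27} (1952), 7--15.

\bibitem{EH76} P.~Erd\H{o}s, R.~R.~Hall, \emph{Probabilistic methods in group theory II}, Houston J.~Math.~\textbf{2} (1976), 173--180.

\bibitem{EH99} P.~Erd\H{o}s, R.~R.~Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math.~\textbf{200} (1999), 87--94.

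\bibitem{ER} P.~Erd\H{o}s, A.~R\'enyi, \emph{Probabilistic methods in group theory}, J.~Analyse Math.~\textbf{14} (1965), 127--138.

\bibitem{FI} J.~Friedlander, H.~Iwaniec, \emph{Opera de cribro}, AMS Colloquium Publications 57, 2010.

\bibitem{GS} B.~Green, K.~Soundararajan, \emph{Covering integers by $x^2+dy^2$}, J.~Inst.~Math.~Jussieu \textbf{24} (2025).

\bibitem{GZ} B.~Gross, D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent.~Math.~\textbf{84} (1986), 225--320.

\bibitem{HT} R.~R.~Hall, G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, 1988.

\bibitem{IK} H.~Iwaniec, E.~Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004, with the authors' list of corrections.

\bibitem{KK} I.~K\'atai, I.~K\"ornyei, \emph{On the distribution of lattice points on circles},
Ann.~Univ.~Sci.~Budapest.~E\"otv\"os Sect.~Math.~\textbf{19} (1976), 87--91.

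\bibitem{Mo} H.~L.~Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS 84, AMS, 1994.

\bibitem{NS} A.~Nevo, P.~Sarnak, \emph{Prime and almost prime integral points on principal homogeneous spaces}, Acta Math.~\textbf{205} (2010), 361--402.

\bibitem{Ni} P.~Nicholls, \emph{A lattice point problem in hyperbolic space}, Michigan Math.~J.~\textbf{30} (1983), 273--287.

\bibitem{PR} Y.~N.~Petridis, M.~S.~Risager, \emph{Averaging over Heegner points in the hyperbolic circle problem}, Int.~Math.~Res.~Not.~(2018), 4942--4968.

\bibitem{RT} M.~S.~Risager, J.~L.~Truelsen, \emph{Distribution of angles in hyperbolic lattices}, Q.~J.~Math.~\textbf{61} (2010), 117--133.

\bibitem{Se} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc.~Sympos.~Pure Math.~VIII, AMS, 1965, 1--15.

\end{thebibliography}
\end{document}
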